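\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\DC}{\textsc{Discrete-G-Min-Disc-Code}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\Pb}[3]{\par\medskip\noindent\fbox{\begin{minipage}{.96\textwidth}
Problem: #1\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\medskip}

\title{A Short Proof of NP-Completeness for the\\
Discriminating Code Problem on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given points and intervals on a line, the discrete discriminating code problem
asks for the fewest intervals such that the points lie in nonempty, pairwise
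different sets of chosen intervals. Dey, Foucaud, Nandy and Sen proved that this
problem is NP-complete. We give a short proof by a direct reduction from \VC.
A graph with $m$ edges and vertex cover number $\tau$ becomes an instance with
$4m+1$ points whose optimum is exactly $2m+\tau$. The known APX-hardness of the
problem follows from the same identity.
\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points and $S$ a finite set of geometric objects.
An object \emph{separates} two points if it contains exactly one of them.
A subset $C\subseteq S$ is a \emph{discriminating code} if every point of $P$
lies in a member of $C$ and every two points of $P$ are separated by a member of
$C$. If the objects are the ranges of sensors, such a code lets one locate an
event from the list of sensors that report it~\cite{BDNS}.

\Pb{\DC{} in 1D}
{A finite set $P\subset\mathbb{R}$ and a finite set $S$ of bounded intervals.}
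{A smallest discriminating code $C\subseteq S$, if one exists.}

\noindent
The decision version asks whether there is a code of size at most a given integer.

\medskip\noindent\textbf{Related work.}
When the intervals can be placed freely, the problem is solvable in polynomial
time~\cite{GP}. Dey, Foucaud, Nandy and Sen~\cite[Section~2.1]{DFNS} showed that
it becomes NP-complete when $S$ is prescribed. They start from a version of
3-SAT in which each literal occurs at most twice. They use variable gadgets and
clause gadgets, equip each with a further gadget of forced intervals, and recover
a truth assignment by examining the possible states of a variable gadget.
Their paper also gives approximation algorithms and results in the plane, which
we do not revisit.

A second proof takes two steps. Das and Sarkar~\cite{DS} recently showed that the
problem is equivalent to \textsc{Cycle Augmentation}, in which a cycle must be
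made 3-edge-connected by adding few links from a given set. G\'alvez, Grandoni,
Jabal Ameli and Sornat~\cite{GGJS} had proved that problem APX-hard by a
reduction from bounded 3-dimensional matching.

\medskip\noindent\textbf{Our results.}
We reprove the NP-completeness theorem of~\cite{DFNS} from \VC{} on arbitrary
graphs. Each edge of the graph gives a short interval to each of its two ends.
Each vertex then joins its consecutive short intervals into long ones. The key
point is that \emph{every short interval is the intersection of two long ones}.
At the price of one extra interval, a vertex can therefore trade its short
intervals for its long ones without losing any separation. The proof needs no
forcing gadget, no restricted source problem and no translation into graph
connectivity, and it determines the optimum exactly.

Two ingredients have precedents. The choice between cheap local intervals and
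slightly more expensive ones that reach outside a gadget goes back, in the
language of links, to Frederickson and J\'aJ\'a~\cite{FJ}. Crossing pairs of
local links or intervals occur in~\cite{GGJS} and in the variable gadget
of~\cite{DFNS}. Replacing a vertex by an alternating cycle or path is a standard
device in reductions from \VC; see~\cite{GJS,AK}.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:npc} contains the whole NP-completeness proof.
Section~\ref{sec:apx} deduces APX-hardness, and Section~\ref{sec:conc} concludes.

\section{The \DC{} problem in 1D}

\subsection{NP-completeness}\label{sec:npc}

The problem belongs to NP, because a proposed code can be checked against every
point and every pair of points. For hardness we use the following problem, whose
decision version is NP-complete~\cite{Karp}.

\Pb{\VC}
{A simple graph $G=(V,E)$.}
{A smallest set $U\subseteq V$ containing an end of every edge. Its size is
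denoted by $\tau(G)$.}

We may assume that $G$ has no isolated vertex and that its edges are
$e_1,\dots,e_m$ with $m\ge1$. The points of our instance are the half-integers
\[
P=\{\tfrac12,\ \tfrac32,\ \dots,\ 4m+\tfrac12\}.
\]
We call $q_j=4j+\frac12$, for $0\le j\le m$, the \emph{posts}.

\begin{definition}[Short intervals]
For each edge $e_j$, give the interval $[4j-3,\,4j-1]$ to one of its ends and the
interval $[4j-2,\,4j]$ to the other.
\end{definition}

Both short intervals of $e_j$ lie strictly between $q_{j-1}$ and $q_j$. Each of
the integers $1,\dots,4m$ is an endpoint of exactly one short interval.

\begin{definition}[Long intervals]
Let $v$ be a vertex of degree $d$. Its short intervals are pairwise disjoint;
call them $I_i=[a_i,b_i]$, $1\le i\le d$, from left to right. Put $a_0=0$ and
$b_{d+1}=4m+1$, and give $v$ the $d+1$ long intervals
\[
J_i=[a_i,\,b_{i+1}],\qquad 0\le i\le d.
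\]
\end{definition}

The symbols $I_i,J_i,a_i,b_i$ always refer to the vertex under discussion.
For $1\le i\le d$ we have
\begin{equation}\label{eq:cap}
I_i=J_{i-1}\cap J_i .
\end{equation}
Let $S$ consist of all short and long intervals; see Figure~\ref{fig:ex}.
Every interval has an endpoint in $\{1,\dots,4m\}$, and this endpoint determines
the vertex to which the interval belongs.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=0.28cm]
\draw[gray] (0,0)--(9,0);
\foreach \t in {0,...,9}{
  \draw[gray] (\t,-0.3)--(\t,0.3);
  \node[below] at (\t,-0.3) {\scriptsize \t};}
\foreach \x in {1.5,2.5,3.5,5.5,6.5,7.5}{\fill (\x,0) circle (1.8pt);}
\foreach \x/\j in {0.5/0,4.5/1,8.5/2}{
  \draw[fill=white] (\x,0) circle (2.4pt);
  \node[above] at (\x,0.1) {$q_{\j}$};}
\foreach \a/\b/\y in {6/9/3,0/8/5,5/7/8,2/4/10,1/9/13,0/3/15}{
  \draw[gray] (\a,\y)--(\b,\y);}
\foreach \a/\b/\y in {6/8/4,5/9/7,2/7/9,0/4/11,1/3/14}{
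  \draw[line width=2pt] (\a,\y)--(\b,\y);}
\foreach \y in {6,12}{\draw[dotted] (-0.9,\y)--(9,\y);}
\node at (-0.6,14) {$u$};
\node at (-0.6,9) {$v$};
\node at (-0.6,4) {$w$};
\end{tikzpicture}
\caption{The instance for the path with edges $e_1=uv$ and $e_2=vw$. The
intervals of each vertex are drawn downwards in the order $J_0,I_1,J_1,\dots$
The thick ones form the code obtained from the vertex cover $\{v\}$.}
\label{fig:ex}
\end{figure}

\begin{lemma}\label{lem:up}
If $U$ is a vertex cover of $G$, then $(P,S)$ has a discriminating code of size
$2m+|U|$.
\end{lemma}

\begin{proof}
Let $C$ consist of the long intervals of the vertices in $U$ and the short
intervals of all other vertices. Then $|C|=\sum_v\deg(v)+|U|=2m+|U|$. The long
intervals of any one vertex of $U$ already cover $P$.

Suppose that $C$ does not separate two points $p<p'$ of $P$.
By~\eqref{eq:cap}, every short interval is a member of $C$ or the intersection of
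two members. Hence $p$ and $p'$ lie in the same short intervals. The three points
between $q_{j-1}$ and $q_j$ lie, respectively, in only the first, in both, and in
only the second short interval of $e_j$, and in no other short interval. The posts
lie in none. So $p$ and $p'$ are both posts.

The short intervals of some edge therefore lie between $p$ and $p'$. One of them,
say $[a_i,b_i]$, belongs to a vertex of $U$. The long intervals
$J_0,\dots,J_{i-1}$ of this vertex are in $C$, and their union $[0,b_i]$ contains
$p$ but not $p'$. One of them separates $p$ and $p'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:down}
Let $C$ be a discriminating code of $(P,S)$, and let $U$ be the set of vertices
that have a long interval in $C$. Then $U$ is a vertex cover of $G$, and
$|C|\ge 2m+|U|$.
\end{lemma}

\begin{proof}
Some interval of $C$ separates $q_{j-1}$ and $q_j$. It has exactly one endpoint
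between them, so it belongs to an end of $e_j$ and is not short. Thus $U$ covers
every edge $e_j$.

Now fix a vertex $v$ of degree $d$, and list its intervals as
\[
J_0,\ I_1,\ J_1,\ I_2,\ \dots,\ I_d,\ J_d .
\]
Any two consecutive terms share an endpoint $t\in\{1,\dots,4m\}$, and no other
interval of $S$ has $t$ as an endpoint. Only these two intervals separate
$t-\frac12$ and $t+\frac12$, so $C$ contains at least one of them.

If we set aside any one term $J_i$, the other $2d$ terms split into $d$ disjoint
pairs of consecutive terms. So $C$ contains at least $d$ intervals of $v$ other
than $J_i$. When $v\in U$ we can choose $J_i\in C$, which gives at least $d+1$
intervals of $v$ in $C$. Summing over all vertices yields $|C|\ge2m+|U|$.
\end{proof}

\begin{theorem}[Dey, Foucaud, Nandy and Sen~\cite{DFNS}]\label{thm:main}
The decision version of \DC{} in 1D is NP-complete.
\end{theorem}

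\begin{proof}
The instance $(P,S)$ has $4m+1$ points and $4m+|V|$ intervals, and is built in
polynomial time. By Lemmas~\ref{lem:up} and~\ref{lem:down}, its optimum is
\[
OPT=2m+\tau(G).
\]
Hence $\tau(G)\le k$ if and only if $(P,S)$ has a code of size at most $2m+k$.
\end{proof}

By Lemma~\ref{lem:up} the constructed instances always have a code, so they are
twin-free in the sense of~\cite{DFNS}. Moving endpoints by less than $\frac12$
changes no incidence, so one may also require all endpoints to be distinct.

\subsection{APX-hardness}\label{sec:apx}

The same two lemmas give the following result, obtained in~\cite{DS}
through~\cite{GGJS}.

\begin{corollary}
\DC{} in 1D is APX-hard. In particular, it has no PTAS unless
$\mathrm{P}=\mathrm{NP}$.
\end{corollary}

\begin{proof}
\VC{} is APX-hard on graphs of maximum degree three~\cite{AK}. For such graphs
$m\le3\tau(G)$, so $OPT\le7\tau(G)$. From a code of size at most
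$(1+\epsilon)\,OPT$, Lemma~\ref{lem:down} produces a vertex cover of size at most
\[
(1+\epsilon)\,OPT-2m=\tau(G)+\epsilon\,OPT\le(1+7\epsilon)\,\tau(G).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conc}

The hardness of discriminating points by prescribed intervals comes down to one
choice per vertex: its $d$ short intervals, or the $d+1$ long intervals whose
consecutive intersections they are. Through the equivalence in~\cite{DS}, the
reduction also reproves the APX-hardness of \textsc{Cycle Augmentation}.

The construction uses intervals of different lengths. Some such feature is to be
expected, since Das and Sarkar~\cite{DS} place the problem for unit intervals in
RP. Their work leaves open whether that case has a deterministic polynomial-time
algorithm.

\end{document}
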